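\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\uu}{\mathfrak u}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Extremal projectors and exact optimal cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An unknown quantum state cannot be copied \cite{WZ}, and the question
of how well it can be copied approximately goes back to \cite{BH, GM}.
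One is given a family of states $\sigma$ and integers $n\le m$, and one
looks for a channel $\E$ that maximizes the worst value of the fidelity
$F(\E(\sigma^{\otimes n}),\sigma^{\otimes m})$. Here
$F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1^2$.

For pure states on $\mathbb C^d$ the problem was solved by Werner
\cite{Wer}: the optimum is $\binom{n+d-1}{n}/\binom{m+d-1}{m}$. His
solution extends to the orbit of a highest weight vector of any compact
group \cite{CY}; see \cite{HLVG} for further families of pure states.
It rests on two facts. The copies span an irreducible module, and the
output highest weight exceeds the input one by a dominant weight.

Both facts fail for mixed states, and progress on these is recent. The
order of magnitude of the number of copies needed for accurate cloning
was found by Fanizza, Grinko, Scharnhorst and Spilecki \cite{FGSS} and
by Jeon, Sohn and Oh \cite{JSO}. Fei and Wang \cite{FW} constructed
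asymptotically optimal cloners. Hayden, Maloney, Wang and Yang
\cite{HMWY} attached a channel $\C_{\lambda\nu}$ to every pair of
irreducible $U(d)$-modules by means of the
Parthasarathy--Ranga Rao--Varadarajan (PRV) component, and estimated
its accuracy when $\nu-\lambda$ is dominant. To our knowledge the exact
optimum for general $n$ and $m$ has remained unknown even for the
simplest mixed states, namely $P/r$ with $P$ an unknown projection of
rank $r$.

Here we determine this optimum and a channel that attains it, for all
$n,m,r,d$. We do the same for the analogous states of every compact
connected Lie group.

Let $G$ be such a group and $L$ a standard Levi subgroup. Let
$V_\lambda^L$ be the $L$-submodule of the irreducible module
$V_\lambda$ generated by the highest weight vector. Suppose that a
state lies in $gV_\lambda^L$ for a random unknown $g\in G$, and that we
want to move it into $gV_\nu^L$. We show that the largest possible
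probability of success is
\[
\kappa(\lambda,\nu)=\prod_{\alpha\in\R_+\setminus\R_L}
\min\left(1,\frac{\langle\lambda+\rho,\alpha^\vee\rangle}
{\langle\nu+\rho,\alpha^\vee\rangle}\right).
\]
No relation between $\lambda$ and $\nu$ is assumed, and the one channel
$\C_{\lambda\nu}$ is optimal for all $L$ at once. When $L$ is the
maximal torus, this solves the problem of converting the coherent
states of one irreducible module into those of another.

The formula for $\kappa$ removes the quantum part of the cloning
problem. For the states $P/r$ on $\mathbb C^d$ the optimal fidelity
turns out to be
\begin{equation}\label{eq-intro}
F_{n,m}=\max_t\Biggl(\sum_\nu\sqrt{\,p_m(\nu)\sum_\lambda p_n(\lambda)\,
t_{\lambda\nu}\prod_{\square\in\nu\setminus\lambda}
\frac{r+c(\square)}{d+c(\square)}}\;\Biggr)^2 .
\end{equation}
Here $\lambda$ and $\nu$ are Young diagrams with at most $r$ rows and
with $n$ and $m$ boxes, $c(\square)$ is the content of a box, $p_n$ is
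the Schur--Weyl distribution of $(\mathbb C^r)^{\otimes n}$, and $t$
runs over stochastic matrices. This is a finite concave program, and we
give its dual and a criterion for optimality. We solve it in closed
form for $n=1$, and for any $n$ once $m$ is large enough. For every
group we also prove that $F_{n,m}=(n/m)^D(1+O(1/n))$ uniformly in
$m\ge n$, where $2D$ is the dimension of the orbit of the state.

Several ingredients are known. An intertwining operator between highest
weight modules is determined by its leading coefficient
\cite{PRV, KST}. The resulting form on leading coefficients is governed
by the extremal projector \cite{Mud}, which is a product of rank one
factors \cite{AST, EV}. We derive the version of this product that we
need by the method of Gindikin and Karpelevich \cite{GK, Sch}. Our main
step is to divide the product for $G$ by the product for $L$, and to
observe that all the remaining factors attain their norms on one and
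the same extremal vector. For $L=U(r)\times U(d-r)$, an upper bound in
terms of the union of two Young diagrams is obtained in \cite{FGSS} by
induction along $U(d-1)\subset U(d)$, and we claim no novelty for the
upper bound in that case. Cloners that measure a highest weight,
process it classically and then apply a covariant channel are used in
\cite{FW}. We prove that a cloner of this shape is exactly optimal.

Section \ref{Sect-prelim} collects three facts about operators on
Hilbert spaces. In Subsection \ref{Subsect-general} we prove the
formula for $\kappa$, and in Subsection \ref{Subsect-coherent} we apply
it to coherent states. Section \ref{Sect-cloning} treats cloning, first
for an arbitrary group and then for projections.

All Hilbert spaces below are finite-dimensional, and inner products are
antilinear in the first argument. Haar measures on compact groups have
mass one. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$
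for the Hilbert--Schmidt norm.

\section{Hilbert space preliminaries}\label{Sect-prelim}

Let $K$ be a compact group, $\V$ a unitary $K$-module generated by a
vector $b$, and $U$ another unitary $K$-module. For $u\in U$ put
\[
\varphi^K_u=\int_K|kb\rangle\langle ku|\,dk\in\Hom_K(U,\V),\qquad
A_K=\int_K\langle kb,b\rangle\,k\,dk\in\End U .
\]

\begin{lemma}\label{lem-cyclic}
Every element of $\Hom_K(U,\V)$ is of the form $\varphi^K_u$, and
$\|\varphi^K_u\|_2^2=\langle u,A_Ku\rangle$. In particular, $A_K\ge0$.
\end{lemma}

\begin{proof}
For $\psi\in\Hom_K(U,\V)$ we have
$\Tr(\psi^*\varphi^K_u)=\langle u,\psi^*b\rangle$. If $\psi$ is
orthogonal to all $\varphi^K_u$, then $\psi^*b=0$, and hence $\psi=0$
because $b$ generates $\V$. This proves the first claim. For the second
take $\psi=\varphi^K_u$ and note that $(\varphi^K_u)^*b=A_Ku$.
\end{proof}

Now let $L$ be a closed subgroup of a compact group $G$, and let $b$
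generate the $G$-module $\V$. Denote by $\V_L$ the $L$-submodule
generated by $b$, and by $\Pi$ the orthogonal projection onto it. The
operator
\begin{equation}\label{eq-E}
E=\int_G g\,\Pi\,g^{-1}\,dg\in\End\V
\end{equation}
commutes with $G$, so its eigenspaces are submodules.

\begin{proposition}\label{prop-ratio}
Suppose that $E$ acts by the scalar $e$ on an irreducible submodule
$U\subset\V$. Then there is $u\in U$ such that
$\langle u,A_Lu\rangle>0$ and
$e=\langle u,A_Gu\rangle/\langle u,A_Lu\rangle$.
\end{proposition}

\begin{proof}
Let $\iota:U\to\V$ be the inclusion. Then
$e\dim U=\Tr(\iota^*E\iota)=\|\Pi\iota\|_2^2$. This number is positive,
since $\iota^*\Pi b=\iota^*b\ne0$. By Lemma \ref{lem-cyclic} for $L$
and $\V_L$, we have $\Pi\iota=\varphi^L_u$ for some $u$, and so
$\langle u,A_Lu\rangle=e\dim U$. Averaging over $G$ gives
\[
\varphi^G_u=\int_G g\,\varphi^L_u\,g^{-1}\,dg=E\iota=e\iota .
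\]
Therefore $\langle u,A_Gu\rangle=e^2\dim U$.
\end{proof}

The next statement is the finite-dimensional case of Reid's inequality
\cite{Reid}.

\begin{lemma}\label{lem-Reid}
If $A\ge0$, $A_0\ge0$ and $A=RA_0$, then $A\le\|R\|A_0$.
\end{lemma}

\begin{proof}
Since $A=RA_0=A_0R^*$, the operator $A$ vanishes on the kernel of
$A_0$, and both $A$ and $R$ preserve the image of $A_0$. On this image
the Hermitian operator $A_0^{-1/2}AA_0^{-1/2}=A_0^{-1/2}RA_0^{1/2}$ is
similar to the restriction of $R$. Its eigenvalues are thus at most
$\|R\|$.
\end{proof}

We will also use two standard facts \cite{Wat}. Every completely
positive map has the form $X\mapsto\sum_iB_iXB_i^*$; it is a channel if
$\sum_iB_i^*B_i=1$. Applying the same measurement to two states neither
decreases their fidelity nor increases their trace distance.

\section{Irreducible highest weight modules and optimal channels for
arbitrary pairs of weights}\label{Sect-main}

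\subsection{General construction}\label{Subsect-general}

Let $G$ be a compact connected Lie group, $T$ a maximal torus, and
$\R_+$ a system of positive roots. Let $\rho$ be half the sum of the
positive roots. We abbreviate $\langle\lambda,\alpha^\vee\rangle$ to
$\lambda_\alpha$. Fix a subset of the simple roots, and let
$L\supset T$ be the connected subgroup whose root system $\R_L$ it
generates. Put $\R_\uu=\R_+\setminus\R_L$, and let $\uu$ be the sum of
the root spaces for $\R_\uu$.

For a dominant weight $\lambda$ let $V_\lambda$ be the irreducible
unitary module with unit highest weight vector $v_\lambda$, and let
$d_\lambda=\dim V_\lambda$. The subspace $V_\lambda^L$ annihilated by
$\uu$ is the irreducible $L$-module with highest weight $\lambda$.
Denote by $\Pi_\lambda$ the projection onto it, and put
$\pi_\lambda=\Pi_\lambda/\dim V^L_\lambda$. By the Weyl dimension
formula,
\[
w(\lambda):=\frac{d_\lambda}{\dim V^L_\lambda}
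=\prod_{\alpha\in\R_\uu}\frac{\lambda_\alpha+\rho_\alpha}{\rho_\alpha}.
\]
For two dominant weights set
\begin{gather*}
e(\lambda,\nu)=\prod_{\alpha\in\R_\uu}
\frac{\rho_\alpha}{\max(\lambda_\alpha,\nu_\alpha)+\rho_\alpha},\\
\kappa(\lambda,\nu)=w(\lambda)\,e(\lambda,\nu)=\prod_{\alpha\in\R_\uu}
\min\left(1,\frac{\lambda_\alpha+\rho_\alpha}{\nu_\alpha+\rho_\alpha}\right).
\end{gather*}

Let $\gamma=\nu-\lambda$, and let $\overline\gamma$ be the dominant
weight in its Weyl group orbit. The module $V_{\overline\gamma}$ occurs
exactly once in $\Hom(V_\lambda,V_\nu)$. This is a result of
\cite{PRV}, and it will also follow from the proof below. Denote this
component by $\K$.

\begin{theorem}\label{thm-norm}
For every $B\in\Hom(V_\lambda,V_\nu)$ we have
\[
\int_G\|\Pi_\nu\,g^{-1}Bg\,\Pi_\lambda\|_2^2\,dg\le
e(\lambda,\nu)\,\|B\|_2^2 .
\]
Equality holds for $B\in\K$. If $L=T$, it holds for no other $B$.
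\end{theorem}

Choose an orthonormal basis $B_i$ of $\K$ and define, as in
\cite{HMWY},
\[
\C_{\lambda\nu}(X)=\frac{d_\lambda}{\dim\K}\sum_iB_iXB_i^* .
\]
This map is $G$-covariant and does not depend on $L$. It is a channel,
since $\sum_iB_i^*B_i$ commutes with $G$ and has trace $\dim\K$.

\begin{theorem}\label{thm-success}
Every completely positive map
$\mathcal N:\End V_\lambda\to\End V_\nu$ satisfies
\[
\int_G\Tr\bigl(g\Pi_\nu g^{-1}\,\mathcal N(g\pi_\lambda g^{-1})\bigr)\,dg
\le\kappa(\lambda,\nu)\,\Tr\mathcal N(1/d_\lambda).
\]
On the other hand,
$\Tr(\Pi_\nu\,\C_{\lambda\nu}(X))=\kappa(\lambda,\nu)$ for every state
$X$ supported on $V^L_\lambda$.
\end{theorem}

The proofs occupy the rest of this subsection. We apply Section
\ref{Sect-prelim} to $\V=\Hom(V_\lambda,V_\nu)$ and
$b=|v_\nu\rangle\langle v_\lambda|$. The vector $b$ is the tensor
product of a highest and a lowest weight vector. It therefore generates
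$\V$ under $G$, and $\V_L=\Hom(V^L_\lambda,V^L_\nu)$ under $L$. Thus
$\Pi(B)=\Pi_\nu B\Pi_\lambda$, and the integral in Theorem
\ref{thm-norm} equals $\langle B,EB\rangle$.

Let $U$ be a unitary $G$-module. Since $b$ has weight $\gamma$, the
operators $A_G$ and $A_L$ preserve the weight space $U[\gamma]$ and
vanish on the other weight spaces. Likewise, $\varphi^G_u$ depends only
on the component of $u$ in $U[\gamma]$.

For $\beta\in\R_+$ let $\iota_\beta:SU(2)\to G$ be a root homomorphism.
We use the same symbol for its complexification. Put
\begin{gather*}
k_\beta(z)=\iota_\beta\left(\frac1{\sqrt{1+|z|^2}}
\begin{pmatrix}1&-\bar z\\ z&1\end{pmatrix}\right),\\
A_\beta=\frac{\rho_\beta}{\pi}\int_{\mathbb C}
(1+|z|^2)^{-(\lambda_\beta+\nu_\beta)/2-\rho_\beta-1}\,k_\beta(z)\,d^2z
\in\End U .
\end{gather*}
The integral converges absolutely. Conjugation by $T$ only rotates $z$,
so $A_\beta$ preserves the weight spaces.

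Choose a reduced word $s_{i_1}\cdots s_{i_\ell}$ for the longest
element of the Weyl group whose first $\ell'$ letters form a reduced
word for the longest element of the Weyl group of $L$. Put
$\omega_j=s_{i_1}\cdots s_{i_j}$ and
$\beta_j=\omega_{j-1}\alpha_{i_j}$. Then $\beta_1,\dots,\beta_{\ell'}$
are the positive roots of $L$, and
$\R_\uu=\{\beta_{\ell'+1},\dots,\beta_\ell\}$.

\begin{proposition}\label{prop-product}
On $U[\gamma]$ we have $A_G=A_{\beta_\ell}\cdots A_{\beta_1}$ and
$A_L=A_{\beta_{\ell'}}\cdots A_{\beta_1}$.
\end{proposition}

\begin{proof}
Let $N_\pm\subset G_{\mathbb C}$ be the maximal unipotent subgroups,
and write the Iwasawa decomposition as
$x=\mathsf k(x)\mathsf a(x)\mathsf n(x)$ with $\mathsf k(x)\in G$ and
$\mathsf n(x)\in N_+$. By \cite[Ch.~I, Theorem 5.20]{Hel}, a continuous
function $\phi$ on $G/T$ satisfies
\begin{equation}\label{eq-cell}
\int_G\phi(g)\,dg=C\int_{N_-}\phi(\mathsf k(y))\,
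\mathsf a(y)^{-4\rho}\,dy ,
\end{equation}
where $C$ does not depend on $\phi$. (The exponent is $4\rho$ because
each root space has real dimension two.) We have
\[
\langle gb,b\rangle=\overline{\langle v_\nu,gv_\nu\rangle}\,
\langle v_\lambda,gv_\lambda\rangle ,
\]
and on $U[\gamma]$ the integrand of $A_G$ is right $T$-invariant. For
$y\in N_-$ the equality $\langle v_\lambda,yv_\lambda\rangle=1$ gives
$\langle v_\lambda,\mathsf k(y)v_\lambda\rangle=\mathsf a(y)^{-\lambda}$.
Hence, on $U[\gamma]$,
\[
A_G=C\int_{N_-}f(y)\,dy,\qquad
f(x)=\mathsf a(x)^{-\chi}\,\mathsf k(x),\qquad\chi=\lambda+\nu+4\rho .
\]

The group $N'_j=\omega_jN_+\omega_j^{-1}$ has the roots
$-\beta_1,\dots,-\beta_j,\beta_{j+1},\dots,\beta_\ell$. Put
$N_j=N'_j\cap N_-$ and $f_j(x)=\int_{N_j}f(xy)\,dy$. The function $f$
is right $N_+$-invariant, and Haar measure on $N_j$ is the invariant
measure on $N'_j/(N'_j\cap N_+)$. So $f_j$ is right $N'_j$-invariant.
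For $k\in G$ and $a$ in the middle factor of the Iwasawa decomposition,
the substitution $y\mapsto aya^{-1}$ gives
\[
f_j(ka)=a^{-\chi+2(\beta_1+\dots+\beta_j)}\,k\,f_j(1).
\]

Let $\beta=\beta_j$ and
$y(z)=\iota_\beta\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$.
Every element of $N_j$ is uniquely $y(z)y'$ with $y'\in N_{j-1}$, and
Haar measure on $N_j$ is the product measure. We have
$y(z)=k_\beta(z)\,a\,y''$, where $a=\beta^\vee((1+|z|^2)^{1/2})$ and
$y''$ lies in the root subgroup of $\beta$, which is contained in
$N'_{j-1}$. Since $\beta_1+\dots+\beta_{j-1}=\rho-\omega_{j-1}\rho$
takes the value $\rho_\beta-1$ on $\beta^\vee$, we obtain
\begin{align*}
f_j(1)&=\int_{\mathbb C}f_{j-1}(y(z))\,d^2z\\
&=\int_{\mathbb C}(1+|z|^2)^{-\chi_\beta/2+\rho_\beta-1}\,k_\beta(z)\,d^2z
\cdot f_{j-1}(1)=\frac{\pi}{\rho_\beta}\,A_\beta\,f_{j-1}(1).
\end{align*}
The same computation for the positive function $\mathsf a(x)^{-\chi}$
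shows that all these integrals converge absolutely.

Thus $A_G=C\prod_j(\pi/\rho_{\beta_j})\cdot
A_{\beta_\ell}\cdots A_{\beta_1}$. For the trivial module and
$\lambda=\nu=0$ we have $A_G=A_\beta=1$, so the constant in front is
$1$. The same argument applies to $L$, because $\rho$ agrees with half
the sum of the positive roots of $L$ on the coroots of $L$.
\end{proof}

Fix $\beta\in\R_+$ and put $\delta=|\gamma_\beta|$. For $j\ge0$ let
$U[\gamma]_{\beta,j}$ be the intersection of $U[\gamma]$ with the
isotypic component of highest weight $\delta+2j$ for
$\iota_\beta(SU(2))$. The space $U[\gamma]$ is the orthogonal sum of
these subspaces.

\begin{lemma}\label{lem-rank-one}
Let $\xi=\max(\lambda_\beta,\nu_\beta)+\rho_\beta$. On
$U[\gamma]_{\beta,j}$ the operator $A_\beta$ is the scalar
\[
\frac{\rho_\beta}{\xi}\prod_{i=1}^j\frac{\xi-\delta-i}{\xi+i}.
\]
For $j=0$ this equals $\rho_\beta/\xi$, and for $j>0$ its absolute
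value is smaller.
\end{lemma}

\begin{proof}
The operator $A_\beta$ preserves weights and
$\iota_\beta(SU(2))$-submodules. So it acts on $U[\gamma]_{\beta,j}$ by
the integral of a diagonal matrix element. Put $x=(1+|z|^2)^{-1}$.
Realizing the irreducible module on binary forms, we find that this
matrix element of $k_\beta(z)$ is $x^{\delta/2}J_j(x)$, where
\[
J_j(x)=\sum_{i=0}^j(-1)^i\binom ji\binom{j+\delta}i(1-x)^ix^{j-i}.
\]
This polynomial has degree $j$, and $J_j(1)=1$. The squared modulus of
the upper left entry of a Haar random element of $SU(2)$ is uniform on
$[0,1]$. Schur orthogonality therefore shows that the $J_j$ are
orthogonal for the weight $x^\delta$ on $[0,1]$.

In the variable $x$ the required scalar is $\rho_\beta I(\xi)$, where
$I(s)=\int_0^1x^{s-1}J_j(x)\,dx$. The function $I$ is rational, with at
most simple poles at $0,-1,\dots,-j$ and no other poles. It satisfies
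$sI(s)\to J_j(1)=1$ as $s\to\infty$, and by orthogonality it vanishes
at $s=\delta+1,\dots,\delta+j$. These properties determine $I$ and give
the formula. Finally,
$\xi-\delta=\min(\lambda_\beta,\nu_\beta)+\rho_\beta$ lies in
$(0,\xi]$, so $|\xi-\delta-i|<\xi+i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-norm}]
By Proposition \ref{prop-product} we have $A_G=RA_L$ on $U[\gamma]$,
where $R$ is the product of the $A_\beta$ over $\beta\in\R_\uu$. Lemma
\ref{lem-rank-one} gives $\|R\|\le e(\lambda,\nu)$. Lemmas
\ref{lem-cyclic} and \ref{lem-Reid} now give
$A_G\le e(\lambda,\nu)A_L$ for every $U$. By Proposition
\ref{prop-ratio} all eigenvalues of $E$ are at most $e(\lambda,\nu)$.
This is the required inequality.

Take $U=V_{\overline\gamma}$. Then $U[\gamma]$ is a line spanned by an
extremal vector $u_0$. If $\beta$ is any root with $\gamma_\beta\ge0$,
then $\gamma+\beta$ is longer than $\gamma$ and is not a weight of $U$.
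Hence $u_0\in U[\gamma]_{\beta,0}$ for all $\beta\in\R_+$. It follows
that $u_0$ is an eigenvector of $A_G$ and $A_L$, with positive
eigenvalues whose ratio is $e(\lambda,\nu)$. By Lemma \ref{lem-cyclic}
the space $\Hom_G(U,\V)$ is spanned by $\varphi^G_{u_0}\ne0$. So $U$
occurs exactly once in $\V$, and $E$ is scalar on $\K$. By Proposition
\ref{prop-ratio} this scalar is $e(\lambda,\nu)$.

Finally, let $L=T$, so that $A_L=1$ on $U[\gamma]$. Suppose that $E$
acts by $e(\lambda,\nu)$ on an irreducible $U\subset\V$. Proposition
\ref{prop-ratio} gives a unit vector $u\in U[\gamma]$ with
$\|A_{\beta_\ell}\cdots A_{\beta_1}u\|\ge e(\lambda,\nu)$. By Lemma
\ref{lem-rank-one} this forces $u\in U[\gamma]_{\beta_1,0}$. Then
$A_{\beta_1}u$ is a multiple of $u$, and by induction
$u\in U[\gamma]_{\beta,0}$ for all $\beta\in\R_+$. Thus $u$ is
annihilated by the root vector of every root $\beta$ with
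$\gamma_\beta\ge0$. It is a highest weight vector for a positive system
in which $\gamma$ is dominant, and so $U=\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-success}]
Write $\mathcal N(X)=\sum_iB_i'XB_i'^*$. The integral equals
$\sum_i\langle B'_i,EB'_i\rangle/\dim V^L_\lambda$, while
$\sum_i\|B'_i\|_2^2=d_\lambda\Tr\mathcal N(1/d_\lambda)$. The
inequality thus follows from Theorem \ref{thm-norm}. For
$\C_{\lambda\nu}$ it is an equality, and the integrand is constant by
covariance. Hence
$\Tr(\Pi_\nu\C_{\lambda\nu}(\pi_\lambda))=\kappa(\lambda,\nu)$. The
functional $X\mapsto\Tr(\Pi_\nu\C_{\lambda\nu}(X))$ on
$\End V^L_\lambda$ is $L$-invariant, so by Schur's lemma it is a
multiple of the trace.
\end{proof}

\subsection{Application to coherent states}\label{Subsect-coherent}

Take $L=T$. The states $g\pi_\lambda g^{-1}$ are then the coherent
states of $V_\lambda$, that is, the projections onto the vectors
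$gv_\lambda$.

\begin{corollary}\label{cor-coherent}
The optimal fidelity, worst-case or average, with which a channel can
convert $gv_\lambda$ into $gv_\nu$ is
\[
\prod_{\alpha\in\R_+}\min\left(1,
\frac{\lambda_\alpha+\rho_\alpha}{\nu_\alpha+\rho_\alpha}\right).
\]
The only covariant channel that attains it is $\C_{\lambda\nu}$.
Postselection does not increase the average fidelity.
\end{corollary}

\begin{proof}
The value is given by Theorem \ref{thm-success}. That theorem also
covers postselection, because $\Tr\mathcal N(1/d_\lambda)$ is the
average probability that the operation $\mathcal N$ succeeds. By
Theorem \ref{thm-norm}, all the operators $B'_i$ of an optimal channel
lie in $\K$. If the channel is covariant, then
$\sum_i|B'_i\rangle\langle B'_i|\in\End\K$ commutes with $G$ and is
therefore scalar.
\end{proof}

\begin{remark}
If $\nu-\lambda$ is dominant, the product equals $d_\lambda/d_\nu$, as
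in \cite{Wer, CY}. It equals $1$ exactly when
$\lambda_\alpha\ge\nu_\alpha$ for all $\alpha\in\R_+$. For $G=SU(3)$
and the two fundamental weights it equals $1/2$.
\end{remark}

\section{Optimal cloning of mixed states}\label{Sect-cloning}

We keep the notation of Section \ref{Sect-main}, with $L$ arbitrary
again. Let $H=\bigoplus_\lambda V_\lambda\otimes M_\lambda$ be a
unitary $G$-module, and let
$H^\uu=\bigoplus_\lambda V^L_\lambda\otimes M_\lambda$ be the subspace
annihilated by $\uu$. Call a state $\sigma$ on $H$ {\it $L$-coherent}
if it commutes with $L$ and is supported on $H^\uu$. Tensor products of
$L$-coherent states are $L$-coherent. The $L$-modules $V^L_\lambda$ are
pairwise non-isomorphic, so such a state has the form
\[
\sigma=\bigoplus_{\lambda\in\Lambda}p(\lambda)\,
\pi_\lambda\otimes\sigma_\lambda .
\]
Here $p$ is a probability distribution with support $\Lambda$, and
$\sigma_\lambda$ is a state on $M_\lambda$.

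\subsection{Reduction to highest weights}\label{Subsect-reduction}

Let $\tau=\bigoplus_{\nu\in\Lambda'}q(\nu)\,\pi_\nu\otimes\tau_\nu$ be
an $L$-coherent state on a second module
$H'=\bigoplus_\nu V_\nu\otimes M'_\nu$. We want to convert
$\sigma_g=g\sigma g^{-1}$ into $\tau_g=g\tau g^{-1}$ without knowing
$g$.

Let $t=(t_{\lambda\nu})$ be a stochastic matrix indexed by
$\Lambda\times\Lambda'$, so that $\sum_\nu t_{\lambda\nu}=1$. Define a
channel $\E_t$ as follows. Measure $\lambda$ and discard $M_\lambda$.
Choose $\nu$ with probability $t_{\lambda\nu}$, apply
$\C_{\lambda\nu}$, and append $\tau_\nu$. (For $\lambda\notin\Lambda$
output any fixed state.) Put
\[
h_\nu(t)=\sum_{\lambda\in\Lambda}p(\lambda)\,t_{\lambda\nu}\,
\kappa(\lambda,\nu).
\]

\begin{theorem}\label{thm-reduction}
The maxima of $\min_gF(\E(\sigma_g),\tau_g)$ and of
$\int_GF(\E(\sigma_g),\tau_g)\,dg$ over all channels $\E$ are both
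equal to
\begin{equation}\label{eq-program}
\max_t\Bigl(\sum_\nu\sqrt{q(\nu)h_\nu(t)}\Bigr)^2=
\min_{y>0}\Bigl(\sum_\nu\frac{q(\nu)}{y_\nu}\Bigr)
\Bigl(\sum_\lambda p(\lambda)\max_\nu y_\nu\kappa(\lambda,\nu)\Bigr).
\end{equation}
They are attained by $\E_t$ for any maximizing $t$. A matrix $t$ is
maximizing if and only if all $h_\nu(t)$ are positive and
$t_{\lambda\nu}>0$ only for those $\nu$ that maximize
$\kappa(\lambda,\nu)\sqrt{q(\nu)/h_\nu(t)}$.

Similarly, the least worst-case or average trace distance
$\frac12\|\E(\sigma_g)-\tau_g\|_1$ is
$1-\max_t\sum_\nu\min(q(\nu),h_\nu(t))$, and it is attained by a
channel $\E_t$.
\end{theorem}

\begin{proof}
Let $\E$ be any channel. For $\lambda\in\Lambda$ and $\nu\in\Lambda'$
define $\mathcal N_{\lambda\nu}(X)$ by compressing
$\E(X\otimes\sigma_\lambda)$ to $V_\nu\otimes M'_\nu$ and taking the
trace over $M'_\nu$. These maps are completely positive, and
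$\sum_\nu\Tr\mathcal N_{\lambda\nu}(1/d_\lambda)\le1$. Choose a
stochastic matrix with
$t_{\lambda\nu}\ge\Tr\mathcal N_{\lambda\nu}(1/d_\lambda)$.

Consider the measurement formed by the projections
$g\Pi_\nu g^{-1}\otimes1$, $\nu\in\Lambda'$, and the complement of
their sum. On $\tau_g$ the outcome $\nu$ has probability $q(\nu)$. Let
$x_\nu(g)$ be its probability on $\E(\sigma_g)$. Then
\begin{gather*}
F(\E(\sigma_g),\tau_g)\le\Bigl(\sum_\nu\sqrt{q(\nu)x_\nu(g)}\Bigr)^2,\\
1-\tfrac12\|\E(\sigma_g)-\tau_g\|_1\le\sum_\nu\min(q(\nu),x_\nu(g)).
\end{gather*}
Both right hand sides are concave and increasing in $x(g)$. Theorem
\ref{thm-success} gives $\int_Gx_\nu(g)\,dg\le h_\nu(t)$. By Jensen's
inequality, the averages of the left hand sides obey the same bounds
with $h(t)$ in place of $x(g)$.

Conversely, $\E_t(\sigma_g)=g\E_t(\sigma)g^{-1}$, and
$\E_t(\sigma)=\bigoplus_\nu\varrho_\nu\otimes\tau_\nu$, where
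\[
\varrho_\nu=\sum_\lambda p(\lambda)\,t_{\lambda\nu}\,
\C_{\lambda\nu}(\pi_\lambda).
\]
The operator $\varrho_\nu$ commutes with $L$, and $V^L_\nu$ occurs only
once in the restriction of $V_\nu$ to $L$. By Schur's lemma and Theorem
\ref{thm-success}, $\varrho_\nu$ is the direct sum of $h_\nu(t)\pi_\nu$
and a positive operator on $(V^L_\nu)^\perp$. Hence for every $g$ the
fidelity of $\E_t(\sigma_g)$ and $\tau_g$ is
$(\sum_\nu\sqrt{q(\nu)h_\nu(t)})^2$, and their trace distance is
$1-\sum_\nu\min(q(\nu),h_\nu(t))$.

It remains to prove \eqref{eq-program} and the criterion. The function
$\sum_\nu\sqrt{q(\nu)h_\nu(t)}$ is concave in $t$. At a maximum all
$h_\nu(t)$ are positive, because $\kappa>0$ and the square root has
infinite slope at zero. The criterion is then the first order
condition. The Cauchy--Schwarz inequality shows that the expression in
$t$ in \eqref{eq-program} never exceeds the expression in $y$. For a
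maximizing $t$ and $y_\nu=\sqrt{q(\nu)/h_\nu(t)}$ the criterion makes
them equal.
\end{proof}

If the target is pure, the input need not commute with $L$.

\begin{corollary}\label{cor-pure}
Let $\tau$ be a pure $L$-coherent state, of weight $\nu$. Let $\sigma$
be any state supported on $H^\uu$, and let $p(\lambda)$ be its mass on
$V_\lambda\otimes M_\lambda$. Then the optimal worst-case or average
fidelity of converting $\sigma_g$ into $\tau_g$ is
$\sum_\lambda p(\lambda)\kappa(\lambda,\nu)$.
\end{corollary}

\begin{proof}
The average fidelity is linear in $\sigma$, and it does not change when
$\sigma$ is averaged over $L$. So Theorem \ref{thm-reduction} gives the
upper bound. Here $\dim V^L_\nu=1$, and by the second part of Theorem
\ref{thm-success} the channel $\E_t$ with $t_{\lambda\nu}=1$ attains
the bound for every $g$.
\end{proof}

\subsection{Tensor powers}\label{Subsect-powers}

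Fix a dominant weight $\mu$, and let $n\le m$. Denote by $F_{n,m}$ the
optimal fidelity of $n\to m$ cloning of the states
$g\pi_\mu g^{-1}$. It is given by \eqref{eq-program} with $p=p_n$ and
$q=p_m$. Here $p_n(\lambda)$ is the relative dimension of the
$V^L_\lambda$-isotypic component of $(V^L_\mu)^{\otimes n}$. We write
$\Lambda_n$ for the support of $p_n$, and $\EE_n$ for the expectation.

Write $\lambda\preceq\nu$ if $\lambda_\alpha\le\nu_\alpha$ for all
$\alpha\in\R_\uu$. By the definition of $\kappa$,
\begin{equation}\label{eq-kappa}
\kappa(\lambda,\nu)\le w(\lambda)/w(\nu),\quad
\text{with equality if and only if }\lambda\preceq\nu .
\end{equation}

Let $\overline\mu$ be the mean of the weights of $V^L_\mu$, counted
with multiplicity. Put
$\R_\mu=\{\alpha\in\R_\uu\mid\overline\mu_\alpha>0\}$ and $D=|\R_\mu|$.
Every weight $\eta$ of $V^L_\mu$ satisfies $\eta_\alpha\ge0$ for
$\alpha\in\R_\uu$, because $\uu$ annihilates $V^L_\mu$. For
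$\alpha\in\R_\uu\setminus\R_\mu$ all $\eta_\alpha$ therefore vanish, so
that the root subgroup of $\alpha$ fixes $V^L_\mu$ pointwise. The orbit
of $\pi_\mu$ has dimension $2D$.

\begin{theorem}\label{thm-closed}
We have
\begin{equation}\label{eq-bounds}
\exp\bigl(\EE_n[\log w]-\EE_m[\log w]\bigr)\le F_{n,m}\le
\EE_n[w]\;\EE_m[1/w].
\end{equation}
The upper bound is attained if and only if the probability
distributions $a\propto p_nw$ and $a'\propto p_m/w$ have a coupling
supported on pairs $\lambda\preceq\nu$. This is the case for $n=1$ and
every $m$, and for every $n$ once $m$ is large enough.
\end{theorem}

\begin{theorem}\label{thm-limit}
There is a constant $C$, depending only on $G$, $L$ and $\mu$, such
that $|(m/n)^DF_{n,m}-1|\le C/n$ for all $m\ge n\ge1$.
\end{theorem}

Both theorems use the concentration of $p_n$. Fix a Weyl group
invariant inner product, and for $\lambda\in\Lambda_n$ put
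$\epsilon=\lambda-n\overline\mu$. This is the component of $\lambda$ in
the span of $\R_L$.

\begin{lemma}\label{lem-moments}
For every integer $k\ge1$ we have $\EE_n|\epsilon|^{2k}=O(n^k)$. There
is a constant $C_0>0$ such that each of the three numbers $\EE_n[w]$,
$1/\EE_n[1/w]$ and $\exp\EE_n[\log w]$ equals $C_0n^D(1+O(1/n))$.
\end{lemma}

\begin{proof}
The Casimir operator $\sum_iX_i^2$ of the semisimple part of $L$ acts
on $V^L_\lambda$ by a scalar that is at least $|\epsilon|^2$. The $X_i$
are Hermitian and traceless on $V^L_\mu$. With respect to the
normalized trace on $(V^L_\mu)^{\otimes n}$, each $X_i$ is thus
distributed as a sum of $n$ independent bounded variables of mean zero.
Its $2k$-th moment is $O(n^k)$. The first claim follows from the
triangle inequality for the normalized Schatten $k$-norm.

For $\lambda\in\Lambda_n$ only the roots in $\R_\mu$ contribute to
$w(\lambda)$. Hence
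\[
w(\lambda)=C_0n^D\prod_{\alpha\in\R_\mu}(1+x_\alpha),\qquad
x_\alpha=\frac{\epsilon_\alpha+\rho_\alpha}{n\overline\mu_\alpha},\qquad
C_0=\prod_{\alpha\in\R_\mu}\frac{\overline\mu_\alpha}{\rho_\alpha}.
\]
The vector $\sum_{\alpha\in\R_\mu}\alpha^\vee/\overline\mu_\alpha$ is
fixed by the Weyl group of $L$, so it annihilates $\epsilon$. Thus
$\sum_\alpha x_\alpha=O(1/n)$. Choose $\delta>0$ so small that
$|\epsilon|\le\delta n$ implies $|x_\alpha|\le1/2$ for large $n$. On
this event
\[
\log\frac{w(\lambda)}{C_0n^D}=O\Bigl(\frac1n+\frac{|\epsilon|^2}{n^2}\Bigr).
\]
The right hand side is bounded there, and its expectation is $O(1/n)$.
The complementary event has probability $O(n^{-k})$ for every $k$,
while always $1\le w(\lambda)=O(n^D)$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
On $(V^L_\mu)^{\otimes m}$ the $L$-isotypic projections of the first
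$n$ factors commute with those of all $m$ factors. The normalized
traces of their products form a coupling $\theta$ of $p_n$ and $p_m$.
If $\theta(\lambda,\nu)>0$, then $\nu-\lambda$ is a weight of
$(V^L_\mu)^{\otimes(m-n)}$, and so $\lambda\preceq\nu$. Take
$t_{\lambda\nu}=\theta(\lambda,\nu)/p_n(\lambda)$. By \eqref{eq-kappa},
$h_\nu(t)/p_m(\nu)$ is the conditional expectation of
$w(\lambda)/w(\nu)$ given $\nu$. Two applications of Jensen's
inequality give
\[
\sqrt{F_{n,m}}\ge\EE_\theta\sqrt{w(\lambda)/w(\nu)}\ge
\exp\tfrac12\bigl(\EE_n[\log w]-\EE_m[\log w]\bigr).
\]

For any $t$, the Cauchy--Schwarz inequality and \eqref{eq-kappa} give
\[
\Bigl(\sum_\nu\sqrt{p_m(\nu)h_\nu(t)}\Bigr)^2\le
\EE_m[1/w]\sum_\nu w(\nu)h_\nu(t)\le\EE_m[1/w]\;\EE_n[w].
\]
The second step is an equality exactly when $t$ is supported on pairs
$\lambda\preceq\nu$. In that case the first step is an equality exactly
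when $\sum_\lambda a(\lambda)t_{\lambda\nu}=a'(\nu)$ for all $\nu$.
This proves the criterion.

The coupling $\theta$ shows that each $\nu\in\Lambda_m$ satisfies
$\lambda\preceq\nu$ for some $\lambda\in\Lambda_n$. This settles $n=1$,
since $\Lambda_1=\{\mu\}$. For general fixed $n$, call $\nu$
exceptional if $\lambda\preceq\nu$ fails for some
$\lambda\in\Lambda_n$. For large $m$ an exceptional $\nu$ has
$\nu_\alpha\le m\overline\mu_\alpha/2$ for some $\alpha\in\R_\mu$. By
Lemma \ref{lem-moments} the $p_m$-mass of the exceptional set is
$O(m^{-k})$ for every $k$. Since $1\le w=O(m^D)$, its $a'$-mass tends
to zero, and it is eventually less than $\min_\lambda a(\lambda)$.
Assign the mass of each exceptional $\nu$ to some $\lambda\preceq\nu$,
and couple the remaining masses arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
By Lemma \ref{lem-moments}, both bounds in \eqref{eq-bounds} equal
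$(n/m)^D(1+O(1/n))(1+O(1/m))$.
\end{proof}

\subsection{Grassmannian case}\label{Subsect-Grassmann}

Let $G=U(d)$ and $L=U(r)\times U(d-r)$, where $1\le r<d$, and let
$V_\mu=\mathbb C^d$. The states $g\pi_\mu g^{-1}$ are exactly the
states $P/r$ with $P$ a projection of rank $r$, and $D=r(d-r)$. By
Schur--Weyl duality, $\Lambda_n$ consists of the Young diagrams with
$n$ boxes and at most $r$ rows, and
$p_n(\lambda)=f^\lambda s_\lambda(1^r)/r^n$. Here $f^\lambda$ is the
number of standard tableaux and $s_\lambda$ is the Schur polynomial.

For $\alpha=e_i-e_j$ with $i\le r<j$ we have
$\lambda_\alpha+\rho_\alpha=\lambda_i+j-i$. So $\preceq$ is inclusion
of diagrams, and $e(\lambda,\nu)=1/w(\lambda\cup\nu)$. Let $c(\square)$
be the column index of a box minus its row index. The hook-content
formula gives
\[
w(\lambda)=\prod_{\square\in\lambda}\frac{d+c(\square)}{r+c(\square)},
\qquad
\kappa(\lambda,\nu)=\prod_{\square\in\nu\setminus\lambda}
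\frac{r+c(\square)}{d+c(\square)} .
\]
Theorems \ref{thm-reduction}, \ref{thm-closed} and \ref{thm-limit} now
read as follows.

\begin{corollary}\label{cor-projections}
The optimal fidelity of $n\to m$ cloning of the states $P/r$ on
$\mathbb C^d$ is given by \eqref{eq-intro}, and it is attained by
$\E_t$ for any maximizing $t$. If $n=1$, or if $m$ is large enough in
terms of $n,r,d$, then
\[
F_{n,m}=\frac1{r^{n+m}}\sum_{\lambda\in\Lambda_n}f^\lambda s_\lambda(1^d)
\sum_{\nu\in\Lambda_m}\frac{f^\nu s_\nu(1^r)^2}{s_\nu(1^d)} .
\]
For fixed $r$ and $d$ we have $F_{n,m}=(n/m)^{r(d-r)}(1+O(1/n))$
uniformly in $m\ge n$.\qed
\end{corollary}

\begin{example}
For $r=1$ the sets $\Lambda_n$ and $\Lambda_m$ have one element each,
and we recover Werner's formula. For any $r$,
\[
F_{1,2}=\frac{d(r^2+1)-2r}{r(d^2-1)} .
\]
\end{example}

\begin{example}
The closed formula does not hold for all $m$. Let $r=2$, $n=2$, $m=3$
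and $d\ge4$. The diagrams $(2),(1,1)$ have masses $3/4,1/4$, and the
diagrams $(3),(2,1)$ have masses $1/2,1/2$. In this order of rows and
columns,
\[
\kappa=\begin{pmatrix}\frac4{d+2}&\frac1{d-1}\\[4pt]
\frac{12}{(d+1)(d+2)}&\frac3{d+1}\end{pmatrix}.
\]
The identity matrix $t$ gives
$h=\bigl(\frac3{d+2},\frac3{4(d+1)}\bigr)$. The criterion of Theorem
\ref{thm-reduction} becomes $4(d-1)^2\ge(d+1)(d+2)\ge4$, which holds.
Therefore
\[
F_{2,3}=\frac38\left(\frac2{\sqrt{d+2}}+\frac1{\sqrt{d+1}}\right)^2 .
\]
For $d=4$ this is $0.5988\ldots$, while the upper bound in
\eqref{eq-bounds} is $3/5$.
\end{example}

\begin{remark}
Let $\varrho$ be a state on $\mathbb C^d$ with $r$ nonzero eigenvalues
$x=(x_1,\dots,x_r)$ and unknown eigenvectors. Its support defines a
line in $\Lambda^r\mathbb C^d$, the Slater determinant. By Corollary
\ref{cor-pure}, the optimal fidelity of preparing $m$ copies of this
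pure state from $\varrho^{\otimes n}$ is
\[
\sum_{\lambda\in\Lambda_n}f^\lambda s_\lambda(x)
\prod_{\square\in(m^r)\setminus\lambda}\frac{r+c(\square)}{d+c(\square)} .
\]
The optimal channel does not depend on $x$.
\end{remark}

\subsection{Concluding remarks}

Our cloning results do not cover states with two different nonzero
eigenvalues. Their components in the modules $V_\lambda$ are Gibbs
states at finite temperature rather than the states $\pi_\lambda$, and
we know no product formula for the corresponding analogue of the
operator \eqref{eq-E}. It would be interesting to decide whether the
PRV component still carries its largest eigenvalue. Questions of this
kind also arise in purity amplification \cite{LTHC}. For projections,
we do not know whether the maximum in \eqref{eq-intro} is always
attained by a matrix $t$ supported on pairs $\lambda\subset\nu$.

\end{document}
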